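\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\dist}{dist}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title[A heat flow proof of the spectral inequality]
{A short heat flow proof of the spectral inequality for Schr\"odinger operators
with power growth potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
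\subjclass[2020]{Primary 35Pxx; Secondary 35J10, 35B60.}
\keywords{Spectral inequalities, Schr\"odinger operator, confinement potential,
backward heat flow, Gaussian weight.}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the spectral inequality of Dicke, Seelmann,
and Veseli\'c for Schr\"odinger operators with power growth potentials and sensor sets
of decaying density. It consists of one Gaussian-weighted energy inequality for the
backward heat flow, obtained by completing a square, and pointwise bounds on the weight.
No ghost dimension, cut-off function, interpolation inequality, or decay of
eigenfunctions is needed, and the hypothesis on the gradient of the potential can be
dropped.
\end{abstract}

\maketitle

\section{Introduction, results, and discussion}

Let $H$ be a nonnegative selfadjoint operator in $L^2(\RR^d)$, and let $P_\lambda(H)$ be
its spectral projection for $(-\infty,\lambda]$. A \emph{spectral inequality} states that
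functions of bounded energy are visible from a \emph{sensor set} $\omega\subset\RR^d$, in
the sense that
\[
  \norm{f}_{L^2(\RR^d)} \leq \e^{c\lambda^s}\norm{f}_{L^2(\omega)}
  \quad\text{for all}\quad f\in\Ran P_\lambda(H),\ \lambda\geq1 .
\]
If $s<1$, the method of Lebeau and Robbiano \cite{LR95} turns this into observability of
the heat semigroup of $H$ from $\omega$.

For $H=-\Delta+V$ with bounded $V$, such an inequality holds whenever $\omega$ contains a
ball of fixed radius in each of the cubes
\[
  Q_k := k+(-1/2,1/2)^d,\qquad k\in\ZZ^d,
\]
see \cite{NTTV18,NTTV20}. If $V$ grows at infinity, the sensor set may thin out. Dicke,
Seelmann, and Veseli\'c showed this in \cite{DSV23} for the harmonic oscillator and in
\cite{DSV24} for potentials of power growth. The purpose of this note is to give a simpler
proof of the main theorem of \cite{DSV24}. It applies to the following potentials.

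\begin{assumption}\label{ass:potential}
The function $V\colon\RR^d\to\RR$ is measurable, and there are $c_1,c_2>0$ and
$0<\tau_1\leq\tau_2$ with $c_1\abs{x}^{\tau_1}\leq V(x)\leq c_2\abs{x}^{\tau_2}$ on
$\RR^d$.
\end{assumption}

\begin{theorem}[Spectral inequality]\label{thm:main}
Under Assumption~\ref{ass:potential} there is $C=C(d,\tau_1,\tau_2,c_1,c_2)>0$ with the
following property. If $\delta\in(0,1/2)$, $\alpha\geq0$, and $\omega\subset\RR^d$ is a
measurable set such that $\omega\cap Q_k$ contains a ball of radius
$\delta^{1+\abs{k}^\alpha}$ for every $k\in\ZZ^d$, then
\[
  \norm{f}_{L^2(\RR^d)}
  \leq
  \Bigl(\frac1\delta\Bigr)^{C^{1+\alpha}\lambda^{(\alpha+2\tau_2/3)/\tau_1}}
  \norm{f}_{L^2(\omega)}
\]
for all $\lambda\geq1$ and $f\in\Ran P_\lambda(-\Delta+V)$.
\end{theorem}

This is \cite[Theorem~1.1]{DSV24}, with the same dependence on $\lambda$, $\delta$, and
$\alpha$. There it is assumed in addition that $V$ is locally Lipschitz with a gradient of
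at most exponential growth, and $C$ depends on that bound too.

The lower bound on $V$ serves only to select the cubes that matter at energy $\lambda$,
and the upper bound only to control $V$ as seen from these cubes. The next statement
isolates these two properties. Theorem~\ref{thm:main} follows from it by inserting
parameters.

\begin{theorem}[Scale-free version]\label{thm:scale-free}
Let $V\geq0$ be measurable, $\lambda\geq1$, $M\geq0$, and $0<r\leq1/2$. Let
$\emptyset\neq Z\subset\ZZ^d$ and points $z_k\in Q_k$, $k\in Z$, be such that
\begin{enumerate}[\upshape(a)]
  \item $V\geq2\lambda$ almost everywhere outside $\Lambda:=\bigcup_{k\in Z}Q_k$;
  \item $V(x)\leq M\e^{\abs{x-z_k}}$ for all $x\in\RR^d$ and $k\in Z$.
\end{enumerate}
Then, with $S:=\bigcup_{k\in Z}B(z_k,r)$ and a constant $K$ depending only on $d$,
\[
  \norm{f}_{L^2(\RR^d)}
  \leq
  \Bigl(\frac1r\Bigr)^{K(\lambda^{1/2}+M^{2/3})}\norm{f}_{L^2(S)}
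  \quad\text{for all}\quad f\in\Ran P_\lambda(-\Delta+V).
\]
\end{theorem}

For $Z=\ZZ^d$ condition (a) is void, and $M=\norm{V}_\infty$ gives the inequality of
\cite{NTTV20} for bounded nonnegative potentials on $\RR^d$.

Let us describe the proof. Since $f$ has bounded energy, the heat equation can be solved
backwards from $f$, and the solution is $u(t)=\e^{(t-\eps)H}f$. We follow it on a short
interval $[\eps,T]$, with $T$ of order $1/n$ and $n$ of order $\lambda^{1/2}+M^{2/3}$. An
energy inequality bounds a weighted space-time integral of $\abs{u}^2$ by terms at the two
endpoints. The weight is a sum of Gaussians centred at the points $z_k$. It exceeds $\e^n$
on $\Lambda$ at intermediate times, but it is bounded by a dimensional constant at time
$T$, and also at time $\eps$ outside $S$. As $\Lambda$ carries half of the mass of $u(t)$,
every term except the integral of $\abs{f}^2$ over $S$ can be absorbed.

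Section~\ref{sec:earlier} compares this with earlier arguments and records what is
borrowed from them. Section~\ref{sec:flow} proves the energy inequality, and
Section~\ref{sec:proof} proves both theorems. These two sections use only the spectral
theorem and basic facts on $H^1(\RR^d)$. Section~\ref{sec:extensions}, which is not needed
for the main result, treats partial confinement and recovers the improved exponent of Zhu
and Zhuge \cite{ZZ23} for more regular potentials.

A norm without subscript is that of $L^2(\RR^d)$, and spatial integrals are taken over
$\RR^d$.

\section{Earlier proofs and related methods}\label{sec:earlier}

The proof in \cite{DSV24} has two parts. The first localizes $f$ in the $H^1$-norm. It
combines weighted estimates for eigenfunctions and their derivatives with a Lieb--Thirring
bound on the number of eigenvalues. The second extends $f$ to a solution of an elliptic
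equation in a ghost dimension, as in \cite{JL99}. It then applies an interpolation
inequality taken from \cite{NTTV18,NTTV20}, which rests on a boundary Carleman estimate, an
interior Carleman estimate, and a covering argument.

Later work sharpened the result and kept this structure. Zhu and Zhuge \cite{ZZ23} refine
both Carleman estimates and replace $2\tau_2/3$ by $\tau_2/2$ under a polynomial bound on
the gradient. Zhu \cite{Zhu24} reaches measurable sensor sets, which we do not treat, by
means of the Logunov--Malinnikova theorem on propagation of smallness. The recent paper
\cite{HWY26} also combines that theorem with the localization argument of \cite{DSV24}. In
the present note the first part is replaced by Chebyshev's inequality, see
\eqref{eq:localization}, and the second by Lemmas~\ref{lem:energy} and~\ref{lem:weight}.

The computation in Lemma~\ref{lem:energy} is not new. It is the logarithmic convexity
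argument of Agmon and Nirenberg \cite{AN67}, and a linear form of the monotonicity of
Poon's parabolic frequency \cite{Poo96}. After integration it is a simple case of the
Gaussian Carleman inequalities with a convexified time weight of Escauriaza, Fern\'andez,
and Vessella \cite{EF03,EFV06}. Camliyurt and Kukavica \cite{CK18} used similarity
variables on a short time interval to bound vanishing orders with the exponent $2/3$.

It is also known that spectral inequalities can be reached through the heat equation, by
way of an interpolation inequality at one time, see \cite{AEWZ14,BP17,Phu18}. The closest
work is that of Phung \cite{Phu18}, who uses a global Gaussian weight for the Dirichlet
Laplacian on a bounded convex domain. For a ball of radius $r$ he obtains the constant
$4\exp(K_\eta r^{-\eta}\lambda^{1/2})$ for every $\eta\in(0,1)$. Theorem~\ref{thm:main}
requires $\log(1/r)$ in place of $r^{-\eta}$, since there $r$ is exponentially small in a
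power of $\lambda$. For bounded potentials, frequency functions with cut-offs are used by
Duan, Wang, and Zhang \cite{DWZ20}, who sum over equidistributed balls and track
$\norm{V}_\infty^{2/3}$, and by Wang and Zhang \cite[Section~3]{WZ26}, who obtain
$\log(1/r)$ by iterating a doubling inequality.

Our contribution is to apply the linear inequality directly to $\e^{tH}f$ on the whole
space, with one explicit choice of weight. This choice handles the growth of $V$, gives
the required dependence on $r$, $M$, and $\lambda$ simultaneously, and leaves nothing to
iterate or optimize.

\section{The backward heat flow}\label{sec:flow}

\subsection{The operator and its flow}
For locally bounded $V\geq0$, let $H$ be the selfadjoint operator associated with the
closed form $\norm{\nabla g}^2+\norm{V^{1/2}g}^2$ on
$\{g\in H^1(\RR^d)\colon V^{1/2}g\in L^2(\RR^d)\}$. Testing with $C_c^\infty(\RR^d)$ shows
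that $Hg=-\Delta g+Vg$ in the sense of distributions. By the spectral theorem,
\begin{equation}\label{eq:form}
  \norm{\nabla g}^2+\norm{V^{1/2}g}^2\leq\lambda\norm{g}^2
  \quad\text{for all}\quad g\in\Ran P_\lambda(H).
\end{equation}
In particular, the norms of $L^2$ and $H^1$ are equivalent on $\Ran P_\lambda(H)$. On this
space $H$ is bounded, with $0\leq H\leq\lambda$. Hence, for $f\in\Ran P_\lambda(H)$ and
$0<\eps<T$, the function
\begin{equation}\label{eq:flow}
  u(t):=\e^{(t-\eps)H}f\in\Ran P_\lambda(H),\qquad t\in J:=[\eps,T],
\end{equation}
belongs to $C^1(J;H^1(\RR^d))$ and satisfies
\begin{equation}\label{eq:flow-properties}
  \partial_tu=-\Delta u+Vu,\qquad u(\eps)=f,\qquad
  \norm{f}\leq\norm{u(t)}\leq\e^{\lambda T}\norm{f}.
\end{equation}

\subsection{A weighted energy inequality}

\begin{lemma}\label{lem:energy}
Let $z\in\RR^d$ and $p,\mu\in\RR$. Suppose that $\e^{-\abs{x-z}}V$ is bounded, let $u$ be
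as in \eqref{eq:flow}, and set
\[
  w(t,x):=t^{-p}\exp\Bigl(\mu t-\frac{\abs{x-z}^2}{4t}\Bigr),\qquad
  m(t):=p-\frac d2-\mu t .
\]
Then $E(t):=\int\bigl(2t\abs{\nabla u}^2-m\abs{u}^2\bigr)w\dd x$ is continuously
differentiable on $J$, and
\[
  E'(t)\geq\int(\mu-tV^2)\abs{u}^2w\dd x .
\]
\end{lemma}

\begin{proof}
We substitute $x=z+\sqrt t\,y$. With $\dd\gamma:=\e^{-\abs{y}^2/4}\dd y$ and
$a(t):=t^{d/2-p}\e^{\mu t}$ we have $w\dd x=a\dd\gamma$ and $ta'=-ma$. The function
$v(t,y):=u(t,z+\sqrt t\,y)$ solves
\begin{equation}\label{eq:similarity}
  tv'=Av+h,\qquad A:=-\Delta+\tfrac12y\cdot\nabla,\qquad h:=tV(z+\sqrt t\,y)\,v .
\end{equation}
Let $\langle\cdot,\cdot\rangle_\gamma$ be the real part of the scalar product of
$L^2(\gamma)$. Integration by parts gives
\begin{equation}\label{eq:symmetry}
  \langle Av,\varphi\rangle_\gamma=\langle\nabla v,\nabla\varphi\rangle_\gamma
  \quad\text{for all}\quad\varphi\in H^1(\RR^d).
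\end{equation}
Thus $E=a\langle Dv,v\rangle_\gamma$ with the symmetric operator $D:=2A-m$. Since
$m'=-\mu$ and $2tv'-mv=Dv+2h$, we obtain
\[
  \frac ta\,E'
  =\langle Dv,2tv'-mv\rangle_\gamma+\mu t\norm{v}_\gamma^2
  =\norm{Dv+h}_\gamma^2-\norm{h}_\gamma^2+\mu t\norm{v}_\gamma^2 .
\]
Dropping the first square and returning to the variable $x$ gives the claim.

It remains to justify \eqref{eq:symmetry} and the differentiation. For $g\in L^2(\RR^d)$
the map $t\mapsto g(z+\sqrt t\,\cdot)$ is continuous in $L^2(\RR^d)$. For $g\in H^1(\RR^d)$
it is $C^1$ in $L^2(\gamma)$ and obeys the chain rule. Both facts extend from
$C_c^\infty(\RR^d)$ by density, because $\abs{y}^2\e^{-\abs{y}^2/4}$ is bounded. Hence
$v\in C^1(J;L^2(\gamma))$. Also $h\in C(J;L^2(\gamma))$, since $h$ is
$t\e^{\sqrt t\abs{y}}$ times the rescaling of $\e^{-\abs{x-z}}Vu\in C(J;L^2(\RR^d))$. By
\eqref{eq:similarity}, the distribution $Av$ therefore lies in $C(J;L^2(\gamma))$. Now
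\eqref{eq:symmetry} holds for test functions by the definition of distributional
derivatives, and for $\varphi\in H^1(\RR^d)$ by density. It implies
\[
  \langle Av(s),v(s)\rangle_\gamma-\langle Av(t),v(t)\rangle_\gamma
  =\langle Av(s)+Av(t),v(s)-v(t)\rangle_\gamma ,
\]
so $\langle Av,v\rangle_\gamma$ has the continuous derivative
$2\langle Av,v'\rangle_\gamma$, as used above.
\end{proof}

\section{Proof of the spectral inequality}\label{sec:proof}

\subsection{Choice of the weight}
In the situation of Theorem~\ref{thm:scale-free}, set $R:=5\sqrt d$, $\kappa:=4^d$, and
\[
  n:=K_0\bigl(\lambda^{1/2}+M^{2/3}\bigr),\qquad
  T:=\frac dn,\qquad
  \mu:=\frac nT,\qquad
  \eps:=\Bigl(\frac rR\Bigr)^4T<\frac T4 .
\]
We fix $K_0=K_0(d)$ so large that
\begin{equation}\label{eq:parameters}
  T\leq\frac1{16},\qquad
  \e^{n/2}\geq240\kappa,\qquad
  2\lambda T\leq\frac n2,\qquad
  TM^2\e^{2R}\leq\frac\mu2 .
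\end{equation}
This is possible since $n\geq K_0$ and the last two conditions read $n^2\geq4d\lambda$ and
$n^3\geq2d^2\e^{2R}M^2$. They are the source of the exponents $1/2$ and $2/3$.

For $k\in Z$ and $0<t\leq T$ we write $\rho_k:=\abs{x-z_k}$ and define
\[
  w_k(t,x):=\Bigl(\frac Tt\Bigr)^{3n}\exp\Bigl(\mu(t-T)-\frac{\rho_k^2}{4t}\Bigr),
  \qquad W:=\sum_{k\in Z}w_k .
\]
Using $\rho_k\geq\dist(x,Q_k)$ and summing in each coordinate separately, we see that
\begin{equation}\label{eq:sum}
  \sum_{k\in Z}\e^{-\rho_k^2}\leq\Bigl(1+2\sum_{j\geq0}\e^{-j^2}\Bigr)^d\leq\kappa .
\end{equation}

\begin{lemma}\label{lem:weight}
For $k\in Z$, $0<t\leq T$, and $x\in\RR^d$ we have
\begin{enumerate}[\upshape(i)]
  \item $w_k\geq\e^n$ if $x\in Q_k$ and $T/4\leq t\leq T/3$;
  \item $w_k\leq(T/t)^{3n}\e^{-\rho_k^2}$;
  \item $w_k\leq\e^{-2\rho_k^2}$ if $\rho_k\geq R(t/T)^{1/4}$;
  \item $\e^{2\rho_k}w_k\leq\e^{2R}\bigl(w_k+\e^{-\rho_k^2}\bigr)$.
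\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we have $T/t\geq\e$, $\mu(t-T)\geq-n$, and $\rho_k^2/(4t)\leq d/T=n$. Part (ii)
holds because $t\leq T\leq1/16$. In (iii),
\[
  3n\log\frac Tt\leq3n\sqrt{\frac Tt}=\frac{3d}{t}\sqrt{\frac tT}\leq\frac{\rho_k^2}{8t},
\]
so $w_k\leq\e^{-\rho_k^2/(8t)}\leq\e^{-2\rho_k^2}$. Part (iv) is trivial if $\rho_k\leq R$.
Otherwise it follows from (iii) and $2\rho_k\leq\rho_k^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:scale-free}}
Let $u$ be as in \eqref{eq:flow}. By \eqref{eq:form} and hypothesis~(a) we have
$2\lambda\norm{u(t)}_{L^2(\RR^d\setminus\Lambda)}^2\leq\lambda\norm{u(t)}^2$. Together with
\eqref{eq:flow-properties} and \eqref{eq:parameters} this gives
\begin{equation}\label{eq:localization}
  \tfrac12\norm{f}^2\leq\norm{u(t)}_{L^2(\Lambda)}^2\leq\norm{u(t)}^2
  \leq\e^{n/2}\norm{f}^2,\qquad t\in[\eps,T].
\end{equation}
By hypothesis~(b), Lemma~\ref{lem:weight}\,(iv), and \eqref{eq:parameters},
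\begin{equation}\label{eq:absorb}
  tV^2w_k\leq TM^2\e^{2\rho_k}w_k\leq\frac\mu2\bigl(w_k+\e^{-\rho_k^2}\bigr).
\end{equation}
Up to a positive constant factor, $w_k$ is the weight of Lemma~\ref{lem:energy} with
$z=z_k$ and $p=3n$, and then $0\leq m\leq3n$ on $[\eps,T]$. We integrate the inequality of
that lemma over $[\eps,T]$, discard the two nonpositive terms in $E(T)-E(\eps)$, insert
\eqref{eq:absorb}, and sum over $k$ using \eqref{eq:sum}. The result is
\begin{equation}\label{eq:main}
  \frac\mu2\int_\eps^T\!\!\int\abs{u}^2(W-\kappa)\dd x\dd t
  \leq
  2T\int\abs{\nabla u(T)}^2\,W(T)\dd x+3n\int\abs{f}^2\,W(\eps)\dd x .
\end{equation}
All sums converge by Lemma~\ref{lem:weight}\,(ii). We estimate the three terms in turn.

By Lemma~\ref{lem:weight}\,(i), $W\geq\e^n$ on $[T/4,T/3]\times\Lambda$. In view of
\eqref{eq:localization} and $\mu T=n$, the left-hand side of \eqref{eq:main} is thus at
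least
\[
  n\Bigl(\frac{\e^n}{48}-\frac\kappa2\,\e^{n/2}\Bigr)\norm{f}^2 .
\]
By Lemma~\ref{lem:weight}\,(ii), $W(T)\leq\kappa$. Hence, by \eqref{eq:form}, the first
term on the right is at most
\[
  2T\kappa\lambda\norm{u(T)}^2\leq n\,\frac\kappa2\,\e^{n/2}\norm{f}^2 .
\]
Finally, $R(\eps/T)^{1/4}=r$. Parts (iii) and (ii) of Lemma~\ref{lem:weight} therefore give
$W(\eps)\leq\kappa$ outside $S$ and $W(\eps)\leq\kappa(R/r)^{12n}$ on $S$, so the last term
is at most
\[
  3n\kappa\norm{f}^2+3n\kappa(R/r)^{12n}\norm{f}_{L^2(S)}^2 .
\]
Dividing by $n$, we arrive at
\begin{equation}\label{eq:final}
  \Bigl(\frac{\e^n}{48}-4\kappa\e^{n/2}\Bigr)\norm{f}^2
  \leq3\kappa\Bigl(\frac Rr\Bigr)^{12n}\norm{f}_{L^2(S)}^2 .
\end{equation}
By \eqref{eq:parameters}, the factor on the left is at least $\kappa\e^{n/2}\geq3\kappa$.
Hence $\norm{f}\leq(R/r)^{6n}\norm{f}_{L^2(S)}$. Since $r\leq1/2$ implies
$R/r\leq(1/r)^{1+\log_2R}$, the theorem holds with $K=6K_0(1+\log_2R)$.
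\qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{ssec:deduction}
Set $C_1:=(2/c_1)^{1/\tau_1}+\sqrt d$ and
\[
  L:=C_1\lambda^{1/\tau_1},\qquad
  Z:=\{k\in\ZZ^d\colon\abs{k}\leq L\},\qquad
  r:=\delta^{1+L^\alpha}.
\]
For $k\in Z$ let $z_k$ be the centre of the given ball in $\omega\cap Q_k$. Then
$S\subset\omega$.

If $x\in Q_k$ with $k\notin Z$, then $\abs{x}\geq L-\sqrt d\geq(2\lambda/c_1)^{1/\tau_1}$,
so $V(x)\geq2\lambda$. This is hypothesis~(a) of Theorem~\ref{thm:scale-free}. If $k\in Z$,
then $\abs{z_k}\leq2L$, and so $\abs{x}\leq2L(1+\abs{x-z_k})$ for every $x\in\RR^d$. Thus
hypothesis~(b) holds with
\[
  M:=c_2(2L)^{\tau_2}\sup_{s\geq0}\,(1+s)^{\tau_2}\e^{-s}.
\]
Because $\lambda\geq1$ and $\tau_2\geq\tau_1$, we have
$\lambda^{1/2}+M^{2/3}\leq C_2\lambda^{2\tau_2/(3\tau_1)}$ with
$C_2=C_2(d,\tau_1,\tau_2,c_1,c_2)$. Theorem~\ref{thm:scale-free} now gives
$\norm{f}\leq\delta^{-N}\norm{f}_{L^2(\omega)}$, where
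\[
  N=K\bigl(\lambda^{1/2}+M^{2/3}\bigr)(1+L^\alpha)
  \leq2KC_2\,C_1^\alpha\,\lambda^{(\alpha+2\tau_2/3)/\tau_1}.
\]
This is the assertion with $C:=\max\{2KC_2,C_1\}$.
\qed

\section{Partial confinement and Lipschitz potentials}\label{sec:extensions}

Theorem~\ref{thm:scale-free} requires neither discrete spectrum nor a finite set $Z$.
Write $x=(x',x'')\in\RR^{d_1}\times\RR^{d-d_1}$, and replace $\abs{x}$ by $\abs{x'}$ in
Assumption~\ref{ass:potential} and $\abs{k}$ by $\abs{k'}$ in Theorem~\ref{thm:main}. The
argument of Subsection~\ref{ssec:deduction} applies with $Z=\{k\colon\abs{k'}\leq L\}$,
since now $\abs{x'}\leq2L(1+\abs{x-z_k})$ for $k\in Z$. So the conclusion of
Theorem~\ref{thm:main} persists. This contains the results of \cite[Section~5]{DSV24} on
partial confinement, and $V$ may also depend on $x''$.

If $V$ has a Lipschitz part, one can move that part into the symmetric operator. This idea
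is used for elliptic Carleman estimates in \cite{ZZ23}; for the parabolic setting see
\cite{AB22}.

\begin{theorem}\label{thm:lipschitz}
In Theorem~\ref{thm:scale-free}, replace hypothesis \textup{(b)} by the assumption that
$V=V_1+V_2$ with real-valued $V_1\in W^{1,\infty}_\loc(\RR^d)$ and
\[
  \abs{V_1}+\abs{\nabla V_1}\leq M_1\e^{\abs{x-z_k}},\qquad
  \abs{V_2}\leq M_2\e^{\abs{x-z_k}}
\]
almost everywhere, for all $k\in Z$. Then the conclusion holds with
$M_1^{1/2}+M_2^{2/3}$ in place of $M^{2/3}$.
\end{theorem}

\begin{proof}
In the proof of Lemma~\ref{lem:energy} with $z=z_k$, replace $A$ by $A+U$, where
$U:=tV_1(z+\sqrt t\,y)$, and form $h$ with $V_2$ instead of $V$. The product rule applies
to $\langle Uv,v\rangle_\gamma$, because $\e^{-\abs{x-z}}V_1u\in C^1(J;H^1(\RR^d))$ gives
$Uv\in C^1(J;L^2(\gamma))$ as before. The time derivative of $D=2A+2U-m$ is now
$\mu+2V_1+(x-z)\cdot\nabla V_1$. Hence, with the weight $w_k$,
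\[
  \frac{\dd}{\dd t}\Bigl(E+2t\int V_1\abs{u}^2w_k\dd x\Bigr)
  \geq\int(\mu-q_k)\abs{u}^2w_k\dd x,
\]
where $q_k:=2\abs{V_1}+\rho_k\abs{\nabla V_1}+tV_2^2\leq(2M_1+TM_2^2)\e^{2\rho_k}$.

Take $n:=K_0(\lambda^{1/2}+M_1^{1/2}+M_2^{2/3})$. Since $\mu=n^2/d$, we can arrange
\eqref{eq:parameters} with $2M_1+TM_2^2$ in place of $TM^2$ and $336$ in place of $240$.
Then \eqref{eq:absorb} holds with $q_k$ in place of $tV^2$. As $2t\abs{V_1}\leq Tq_k$, the
two new endpoint terms add at most
\[
  \frac n2\int\abs{u(T)}^2\bigl(W(T)+\kappa\bigr)\dd x
  +\frac n2\int\abs{f}^2\bigl(W(\eps)+\kappa\bigr)\dd x
\]
to the right-hand side of \eqref{eq:main}. The same bounds on $W(T)$ and $W(\eps)$ give
\eqref{eq:final} with $6\kappa$ and $4\kappa$ in place of $4\kappa$ and $3\kappa$,
respectively, and we conclude as before.
\end{proof}

In \cite[Theorem~1]{ZZ23} it is assumed that $V\geq c_1(\abs{x}-1)_+^{\tau_1}$ and
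$\abs{V_1}+\abs{\nabla V_1}+\abs{V_2}^{4/3}\leq c_2(1+\abs{x})^{\tau_2}$. In this case
Subsection~\ref{ssec:deduction} applies with $C_1$ increased by $1$, and with $M_1$ and
$M_2^{4/3}$ equal to constant multiples of $L^{\tau_2}$. We thus recover that theorem for
$\lambda\geq1$, namely the inequality of Theorem~\ref{thm:main} with $\tau_2/2$ in place of
$2\tau_2/3$.

\end{document}
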